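\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ir}{Ir}
\DeclareMathOperator{\vis}{vis}
\newcommand{\chif}{\bar{\chi}_f}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{The Graph Information Ratio Is Uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The information ratio $\Ir(H/G)$ of Wang and Shayevitz is the optimal rate of
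zero-error communication from a source with confusion graph $G$ over a channel
with confusion graph $H$. We prove that no algorithm approximates it within any
additive constant. From a Turing machine we compute two graphs of equal Shannon
capacity, whose information ratio is $1$ if the machine halts, and is below $1$
by an explicit amount otherwise. It follows that the information order, also
known as asymptotic cohomomorphism, is undecidable, that tightness of the
Wang--Shayevitz upper bound is undecidable, and that no effective family of upper
bounds determines the ratio. The main tool is a converse that extracts a finite
permutation action from an arbitrary code of rate close to one. We combine it
with the undecidability theorem for subgroup tests of Bowen, Chapman, Lubotzky
and Vidick.
\end{abstract}

\tableofcontents

\section{Overview of Main Results}

In Shannon's model of zero-error communication \cite{Shannon}, a graph records
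which symbols may be confused. Call two vertices \emph{distinguishable} if they
are distinct and non-adjacent. Two words of a strong power $G^n$ are then
distinguishable exactly when some coordinate is. A \emph{$(k,n)$ code} for a
source $G$ and a channel $H$ is a map $V(G^k)\to V(H^n)$ that keeps
distinguishable words distinguishable. Wang and Shayevitz \cite{WS} defined
\[
 \Ir(H/G)=\sup\{k/n:\text{ a $(k,n)$ code for $(G,H)$ exists}\}.
\]
They bounded it from below by a separation scheme, and from above by
\begin{equation}\label{eq:WS}
 \Ir(H/G)\le\min\left\{\frac{\log\Theta(H)}{\log\Theta(G)},\,
 \frac{\log\vartheta(H)}{\log\vartheta(G)},\,
 \frac{\log\chif(H)}{\log\chif(G)}\right\},
\end{equation}
where $\Theta$ is the Shannon capacity, $\vartheta$ is the Lov\'asz function and
$\chif$ is the fractional clique cover number. They also gave sufficient
conditions for tightness, and studied the \emph{information order}, in which
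$G\preccurlyeq H$ means $\Ir(H/G)\ge1$.

Zuiddam \cite{Zuiddam} later showed that bounds of this form are complete. A
\emph{spectral point} is a nonnegative graph parameter that equals $1$ on $K_1$,
is additive under disjoint union, is multiplicative under the strong product, and
is monotone under $(1,1)$ codes. His theorem says that $G\preccurlyeq H$ if and
only if $\varphi(G)\le\varphi(H)$ for every spectral point $\varphi$. The proof
is not constructive. It leaves open whether some effective list of bounds,
extending \eqref{eq:WS}, determines the ratio. We show that none does.

\begin{theorem}[Main theorem]\label{thm:main}
There is an algorithm that maps a Turing machine $M$ to a pair of graphs $(G,H)$
with $\alpha(G)=\Theta(G)=\alpha(H)=\Theta(H)>1$, such that:
\begin{enumerate}
\item if $M$ halts, then an $(n,n)$ code exists for some $n$, and $\Ir(H/G)=1$;
\item if $M$ does not halt, then $\Ir(H/G)\le 1-1/\log|V(G)|$.
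\end{enumerate}
\end{theorem}

Hence $\Ir$ cannot be approximated within any additive constant, and
$\preccurlyeq$ is undecidable. The capacities of these graphs are known integers,
so the difficulty does not come from computing $\Theta$. The theorem does not
decide whether $\Theta$ itself is computable.

Here is the idea. A vertex consists of \emph{registers}, which are bit strings,
and \emph{tags}, which are vectors over $\F_2$. A difference in a register makes
two vertices distinguishable only when certain tags are orthogonal. The tags are
so long that orthogonality survives conditioning on all the registers. Yet a tag
of dimension $N$ can convey only $\log N$ bits without error, far less than a
register holds. We deduce that every code of rate close to one degrades
gracefully: ignoring $j$ of the channel tags costs the receiver at most about $j$
source registers. Large \emph{pilot} registers then force a bijection between
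source tags and channel tags, that is, a tuple of permutations of the
coordinates. Finally, a small network coding gadget forces these permutations to
satisfy prescribed relations almost everywhere. Whether such permutations exist
is undecidable.

\subsubsection*{Related work}
The closest results are Zuiddam's duality, which was preceded by the abstract
rate formula of Fritz \cite{Fritz}, and the theorem of Luchnikov, Wittebol and
Zuiddam \cite{LWZ} that every countable preorder embeds in $\preccurlyeq$.
Spectral points beyond $\vartheta$ and $\chif$ appear in \cite{BC,Vrana,MD}. We
know of no earlier undecidability result for $\Ir$ or $\preccurlyeq$. The
computability of $\Theta$ is a well-known open question \cite{AL,LWZ}. Boche and
Deppe \cite{BD} proved that zero-error capacity is not a computable function of
the real transition probabilities of a channel, which does not address graphs.
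Exact solvability of network coding problems is undecidable by Li \cite{Li}; see
also K\"uhne and Yashfe \cite{KY}. We do not use these results.

Our source of undecidability is the theorem of \cite{BCLV,BCV}, which refuted the
Aldous--Lyons conjecture. We also borrow several standard tools: the rank bound
of Haemers \cite{Haemers}, the exclusive-or trick of network coding \cite{ACLY},
linearity and dictatorship testing \cite{BLR,BCHKS,PRS}, and the fact that
Kolmogorov complexity obeys the basic entropy inequalities \cite{HRSV}. Graceful
degradation under adversarial noise was studied in \cite{KMP}. Our tags act
through categorical products, whose capacity is studied in \cite{Simonyi,Zeiss}.

\subsubsection*{Notation}
Logarithms are binary and $[n]=\{1,\dots,n\}$. Source coordinates are called
\emph{positions} and channel coordinates are called \emph{sites}. Source graphs
are assumed not to be complete, so that all ratios are finite. We often use that
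a $(k,n)$ code gives a $(jk,jn)$ code for every $j$.

\section{Wiring Tests}

A \emph{subgroup test} consists of a finitely generated free group and a
probability distribution on finitely many \emph{challenges}. A challenge is a
finite set $\cK_i$ of group elements together with a family of accepted subsets
of $\cK_i$. The \emph{value} of an action on a finite set is the probability that
$\operatorname{Stab}(s)\cap\cK_i$ is accepted, for a random challenge $i$ and a
uniformly random point $s$.

\begin{theorem}[{\cite[Section 7]{BCLV}} and the main theorem of \cite{BCV}]
\label{thm:BCLV}
From a Turing machine $M$ one can compute a subgroup test and a rational
$\delta>0$ with the following property. If $M$ halts, some finite action has
value $1$. Otherwise, every finite action has value at most $1-\delta$.
\end{theorem}

We first put this in a form that graphs can express.

\begin{definition}
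A \emph{wiring test} consists of a finite set of \emph{wires}, a finite nonempty
set $L$ of \emph{labels}, and finitely many constraints. A \emph{wiring} of size
$n$ assigns to each wire $a$ a bijection $\pi_a$ from the $n$ positions to the
$n$ sites, and to each site $s$ a label $\lambda(s)$. There are two kinds of
constraints, in which the wires need not be distinct and $L_i\subseteq L$.
\begin{enumerate}
\item A \emph{square} $(a,a';b,b';L_0)$ is violated at a site $s$ if
$\lambda(s)\in L_0$ and $\pi_{a'}\pi_a^{-1}s\ne\pi_{b'}\pi_b^{-1}s$.
\item A \emph{clause} $(a,b;L_1,L_2)$ is violated at a position $t$ if
$\lambda(\pi_at)\in L_1$ and $\lambda(\pi_bt)\in L_2$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:wiring}
From $M$ one can compute a wiring test and a rational $\eta>0$ with the following
property. If $M$ halts, some wiring has no violations. Otherwise, every wiring of
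size $n$ violates some constraint at least $\eta n$ times.
\end{proposition}

\begin{proof}
Take the test of Theorem~\ref{thm:BCLV}. Let $\cK=\bigcup_i\cK_i$, and let $\cD$
be the family of subsets of $\cK$ that pass all challenges of positive
probability. The wires form a finite set of reduced words that contains $1$, the
generators, their inverses and $\cK$, and is closed under deleting the first
letter. A label is a pair $(A,\kappa)$ with $A\subseteq\cK$ and
$\kappa:\cK\to[3]$. Describing label sets by conditions, we impose:
\begin{itemize}
\item the square $(v,gv;1,g;L)$ whenever $g$ is a generator or its inverse, and
$v,gv$ are wires;
\item the square $(1,v;1,1;\{v\in A\})$ for each $v\in\cK$;
\item the clause $(1,v;\{v\notin A,\ \kappa(v)=i\},\{\kappa(v)=i\})$ for each
$v\in\cK$ and $i\in[3]$;
\item the clause $(1,1;\{A\notin\cD\},L)$.
\end{itemize}
Given an action of value $1$, let $\pi_v$ be the action of $v$. At the site $s$
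put $A=\operatorname{Stab}(s)\cap\cK$, and let $\kappa(v)$ be the color of $s$ in
a proper $3$-coloring of the nontrivial cycles of $\pi_v$. Nothing is violated.

Conversely, suppose that each constraint is violated fewer than $\eta n$ times.
Put $\sigma_v=\pi_v\pi_1^{-1}$, and let each generator $g$ act on the sites by
$\sigma_g$. The first squares say that $\sigma_{gv}=\sigma_g\sigma_v$ outside
$\eta n$ sites. The case $gv=1$ handles inverses, and by induction on length each
$\sigma_v$ agrees with the action of $v$ outside $O(\eta)n$ sites. By the other
constraints, all but $O(\eta)n$ sites $s$ satisfy
$\{v\in\cK:\sigma_vs=s\}=A\in\cD$. So the action has value $1-O(\eta)$, with a
constant computable from the test. Choose $\eta$ so that this exceeds $1-\delta$.
\end{proof}

\section{The Source--Channel Pair}

Fix a wiring test. From now on, constants in $O(\cdot)$ depend only on this test
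and can be computed from it. Let $W$ be a large integer, to be chosen at the end.
Put $\ell=W^4$, and call $W^8$ bits one \emph{unit}.

\paragraph{Tags.}
There is one \emph{type} for each wire, six \emph{fresh} types for each square,
and two fresh types for each clause. Number the types $c\in[r]$ and give them the
\emph{weights} $w_c=r+c-1$. The weights are distinct, and each is smaller than
the sum of any two. Put
\[
 N_c=2^{\ell w_c+6},\qquad \cT_c=\{\theta\in\F_2^{N_c}:\theta\cdot\theta=1\}.
\]
Two tags $\theta,\theta'\in\cT_c$ are \emph{orthogonal} if $\theta\cdot\theta'=0$.

\paragraph{Vertices and gates.}
A vertex of $G$ consists of a tag in $\cT_c$ for each $c$, and a value for each
source register. A vertex of $H$ consists of a label in $L$, a tag in $\cT_c$ for
each $c$, and a value for each channel register. A \emph{gate} is a pair $(C,x)$,
where $C$ is a nonempty set of types and $x$ is a register. It \emph{fires} on two
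vertices if their values of $x$ differ and their tags of type $c$ are orthogonal
for all $c\in C$.

Two vertices of $G$ are distinguishable if and only if some source gate fires.
Two vertices of $H$ are distinguishable if and only if they have the same label
and some channel gate that is \emph{active} for this label fires. Channel gates
are active for all labels unless stated otherwise.

\paragraph{Registers.}
For each type $c$, both graphs have a \emph{pilot} register $p_c$ of $w_cW$
units, with the gate $(\{c\},p_c)$. All other registers are \emph{small}: they
hold one unit, and each belongs to a single constraint.

For a clause $(a,b;L_1,L_2)$ with fresh types $c_1,c_2$, put $V_1=\{a,c_1\}$ and
$V_2=\{b,c_2\}$. We add
\begin{align*}
 \text{source:}\quad&(V_1\cup V_2,x);\\
 \text{channel:}\quad&(V_1,y_1)\text{ inactive on }L_1,\quad
 (V_2,y_2)\text{ inactive on }L_2.
\end{align*}
For a square $(a,a';b,b';L_0)$ with fresh types $c_1,\dots,c_6$, put
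\[
 V_1=\{a,c_1\},\ V_2=\{a',c_2\},\ V_3=\{b,c_3\},\ V_4=\{b',c_4\},\
 V_5=\{c_5\},\ V_6=\{c_6\}.
\]
We add
\begin{align*}
 \text{source:}\quad&(V_1\cup V_2,x),\ (V_3\cup V_5,z),\ (V_4,z),\ (V_6,x);\\
 \text{channel:}\quad&(V_1,y),\ (V_3,y),\ (V_2,\tilde z),\ (V_4,\tilde z),\
 (V_5,\tilde x),\ (V_6,\tilde x),\\
 &(V_1,y')\text{ inactive on }L_0.
\end{align*}
Every gate involves at most four types.

\paragraph{Visibility.}
At block length $n$, the elements of $P=[r]\times[n]$ are called \emph{ports}.
They index the tags of a source word, and also those of a channel word. Given a
channel word and $S\subseteq P$, the register $y$ at site $s$ is \emph{visible
from $S$} if some gate $(C,y)$ is active at $s$ and $C\times\{s\}\subseteq S$. We
write $Y_S$ for the list of visible values. Given permutations
$(\pi_c)_{c\in[r]}$, we write $\pi(c,t)=(c,\pi_ct)$.

\begin{proposition}\label{prop:cap}
With $N=\prod_cN_c$, we have $\alpha(G)=\Theta(G)=\alpha(H)=\Theta(H)=N$. In
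particular, $\Ir(H/G)\le1$.
\end{proposition}

\begin{proof}
For each $c$ choose $i_c\in[N_c]$, take the $i_c$-th standard basis vector as the
tag, and store $i_c$ in the pilot. Keeping everything else fixed gives $N$
pairwise distinguishable vertices in either graph. For the upper bound, map a
word of length $n$ to the tensor product of all its tags. An independent set is
mapped to an orthonormal system in $\F_2^{N^n}$, so it has at most $N^n$
elements. The last claim follows from \eqref{eq:WS}.
\end{proof}

\section{Lower Bound}

\begin{theorem}[Wiring scheme]\label{thm:lower}
A wiring of size $n$ without violations gives an $(n,n)$ code for $(G,H)$.
\end{theorem}

\begin{proof}
Extend the wiring to the fresh types. For a clause, put $\pi_{c_1}=\pi_a$ and
$\pi_{c_2}=\pi_b$. For a square, put $\pi_{c_1}=\pi_{c_6}=\pi_a$,
$\pi_{c_2}=\pi_{a'}$, $\pi_{c_3}=\pi_{c_5}=\pi_b$ and $\pi_{c_4}=\pi_{b'}$.

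The site $s$ receives the label $\lambda(s)$. For each $c$, it receives the tag
and the pilot of type $c$ from position $\pi_c^{-1}s$. For a clause, put
$y_1(s)=x(\pi_a^{-1}s)$ and $y_2(s)=x(\pi_b^{-1}s)$. For a square, put
\[
 y(s)=x(\pi_a^{-1}s)\oplus z(\pi_b^{-1}s),\qquad
 y'(s)=\tilde x(s)=x(\pi_a^{-1}s),\qquad
 \tilde z(s)=z(\pi_{b'}^{-1}s).
\]

We claim that for every source gate $(C,\xi)$ and position $t$, the value
$\xi(t)$ is a function of the registers visible from $\pi(C\times\{t\})$. This is
clear for pilots and for the gates $(V_4,z)$ and $(V_6,x)$. For a clause, at least
one of $y_1(\pi_at)$ and $y_2(\pi_bt)$ is visible. For $(V_3\cup V_5,z)$, use
$y(s)\oplus\tilde x(s)$ with $s=\pi_bt$. For the gate $(V_1\cup V_2,x)$ of a
square, let $s=\pi_at$. If $\lambda(s)\notin L_0$, use $y'(s)$. Otherwise the
constraint gives $\tilde z(\pi_{a'}t)=z(\pi_b^{-1}s)$, and we add this to $y(s)$.

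Now suppose that $(C,\xi)$ fires at $t$ on two source words. By the claim, their
images differ in some register visible from $\pi(C\times\{t\})$. All tags of the
gate that makes it visible are copies of tags in $C\times\{t\}$, and hence are
orthogonal. So this channel gate fires.
\end{proof}

\section{Upper Bound}

We prove a converse that allows one free bit per symbol. An \emph{assisted code}
of length $n$ is a map $f:V(G^n)\to V(H^n)\times\{0,1\}^n$ under which any two
distinguishable source words receive distinguishable channel words or different
side strings.

\begin{theorem}[Converse]\label{thm:upper}
Let $W$ exceed a constant computable from the wiring test, and let $n$ be
sufficiently large. If an assisted code of length $n$ exists, then some wiring of
size $n$ violates each constraint only $O(1/W)\,n$ times.
\end{theorem}

\begin{remark}
No structure is assumed of the code. It may be nonlinear, may mix tags with
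registers, and may use different labels for different source words. The wiring
will be read off at a single typical source word.
\end{remark}

Fix such a code $f$ for the rest of this section.

\subsection{Erasures}

\begin{lemma}[Dense sets contain orthogonal tags]\label{lem:tags}
Let $q\ge1$ be an integer, and let $C$ be a nonempty set of at most four types
with $N_c\ge64q$ for all $c\in C$. If $A_1,\dots,A_q\subseteq\prod_{c\in C}\cT_c$
have density at least $2^{-q}$, then there are $\theta_i\in A_i$ that are pairwise
orthogonal in every coordinate $c\in C$.
\end{lemma}

\begin{proof}
Work in $E=\prod_{c\in C}\F_2^{N_c}$, where the densities are at least $2^{-q-4}$.
Let $A\subseteq E$ have density $\mu$, and let $d_A(\theta)$ be the density of
the set of elements of $A$ that are orthogonal to $\theta$ in every coordinate.
Then
\[
 d_A(\theta)=2^{-|C|}\sum_{D\subseteq C}\widehat{1_A}(\theta_D),
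\]
where $\theta_D$ is $\theta$ with the coordinates outside $D$ set to zero. For
$D\neq\emptyset$ and uniform $\theta\in E$, Parseval's identity gives
$\mathbb E\,\widehat{1_A}(\theta_D)^2\le2^{-64q}$. Hence
$\|d_A-2^{-|C|}\mu\|_2\le2^{-32q}$, and
\[
 \Pr[d_A(\theta)<\mu/32]\le2^{10-64q}\mu^{-2}.
\]
Choose $\theta_1,\theta_2,\dots$ in turn. After each choice, restrict the later
sets to the elements orthogonal to it. If each choice loses a factor of at most
$32$ in each later set, all densities stay at least $2^{-10q}$. The choices that
lose more have density at most $q2^{10-44q}<2^{-10q}$, so they can be avoided.
\end{proof}

A \emph{request} is a source gate $(C,x)$ together with a position $t$. Its
\emph{value} is $x(t)$ and its ports are $C\times\{t\}$. Its weight is $w_c$ for
the pilot $p_c$, and $1$ otherwise. A family of requests is \emph{disjoint} if no
two share a port. A port $(c,t)$ has weight $w_c$. For a set of ports or of
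requests, $w(\cdot)$ denotes the total weight \emph{divided by $n$}.

For a source word $\omega$, let $\tau$ be the list of its tags, and let $B$ and
$\lambda$ be the side string and the labels of $f(\omega)$. Put
$Z_S=(B,\lambda,Y_S)$.

\begin{lemma}[Erasure lemma]\label{lem:erase}
At least half of all source words $\omega$ have the following property. For every
$S\subseteq P$ and every disjoint family $\cR$, there is a subfamily $\cR'$ of
\emph{served} requests such that
\begin{enumerate}
\item $w(\cR\setminus\cR')\le w(P\setminus S)+O(W^{-2})$;
\item the values of the served requests can be computed from $f,S,\cR,Z_S,\tau$
and $O(\ell n)$ further bits.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $S$ and $\cR$, order $\cR$ canonically, and let $\omega$ be uniform. For a set
$F$ of source words, let $\alpha(F)$ be the independence number of $G^n[F]$.

Let $F_0$ be the set of words that have the same $Z_S$ as $\omega$. If two words
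of $F_0$ are distinguishable, then a channel gate fires on their images. Its
register is not visible from $S$, so the images have orthogonal tags at some port
outside $S$. Taking tensor products of the channel tags outside $S$, as in
Proposition~\ref{prop:cap}, gives
\begin{equation}\label{eq:fiber}
 \log\alpha(F_0)\le\ell n\,w(P\setminus S)+6rn.
\end{equation}

We define $F_0\supseteq F_1\supseteq\cdots$, with one step per request. Suppose
that the $i$-th request has gate $(C,x)$, position $t$ and weight $w$. Put
$q=2^{\ell w}$ and $F=F_{i-1}$. Consider the distribution of $x(t)$ for a uniform
word of $F$, and partition the possible values into \emph{classes}. Each value of
probability greater than $q^{-2}$ is a class by itself, called \emph{frequent}.
The other values are grouped greedily, in a canonical order, into classes of
probability at most $2q^{-2}$, all but one of which have probability at least
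$q^{-2}$. There are at most $q^2+1$ classes.

For $\theta\in\prod_{c\in C}\cT_c$ and a class $\Gamma$, let $F(\theta,\Gamma)$
consist of the words of $F$ that have tags $\theta$ at $C\times\{t\}$ and satisfy
$x(t)\in\Gamma$. Let $(\theta_i,\Gamma_i)$ be the pair to which $\omega$ belongs,
and set $F_i=F(\theta_i,\Gamma_i)$.

Call $(\theta,\Gamma)$ \emph{heavy} if $\alpha(F(\theta,\Gamma))>\alpha(F)/q$.
Call $\Gamma$ \emph{popular} if the $\theta$ for which $(\theta,\Gamma)$ is heavy
have density at least $2^{-2^\ell}$, which is at least $2^{-q}$. Then
\begin{equation}\label{eq:popular}
 \text{fewer than $q$ classes are popular.}
\end{equation}
Otherwise, Lemma~\ref{lem:tags} would give $q$ heavy pairs with distinct classes
and pairwise orthogonal tags. The gate $(C,x)$ fires at $t$ between any two of the
corresponding sets. The union of their maximum independent sets would therefore
be an independent subset of $F$ with more than $\alpha(F)$ elements.

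A request is served if its class $\Gamma_i$ is frequent. The classes $\Gamma_i$
take $O(\ell n)$ bits to list. Together with $f,S,\cR,Z_S,\tau$ they determine all
the $F_i$, and hence the served values. This proves (2). An unserved step falls
into one of three cases.

\emph{Case 1: $(\theta_i,\Gamma_i)$ is not heavy.} Then
$\log\alpha(F_i)\le\log\alpha(F_{i-1})-\ell w$. Every $F_i$ contains $\omega$, so
by \eqref{eq:fiber} these requests have $w(\cdot)$ at most
$w(P\setminus S)+6r/\ell$.

\emph{Case 2: $\Gamma_i$ is popular.} Given $F_0,\dots,F_{i-1}$, the word $\omega$
is uniform on $F_{i-1}$. By \eqref{eq:popular}, its class is popular and not
frequent with conditional probability at most $2/q\le2^{1-\ell}$. There are at
most $rn$ steps, so this case occurs at least $n/W^2$ times with probability at
most $2^{rn}2^{(1-\ell)n/W^2}$.

\emph{Case 3: $(\theta_i,\Gamma_i)$ is heavy and $\Gamma_i$ is not popular.} Fix a
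value of $Z_S$, a sequence of class indices, and a set $D$ of at least $n/W^2$
steps. There are $2^{O(W^9)n}$ such choices. If $\omega$ has these data and the
steps in $D$ are in Case 3, then for each $i\in D$ the tuple $\theta_i$ lies in a
set of density below $2^{-2^\ell}$. This set is determined by the fixed data and
by $\theta_1,\dots,\theta_{i-1}$. Since $\cR$ is disjoint, the $\theta_i$ are
independent and uniform when $\omega$ is uniform. So this case occurs at least
$n/W^2$ times with probability at most $2^{O(W^9)n}2^{-2^\ell n/W^2}$.

There are $2^{O(n)}$ pairs $(S,\cR)$, and $\ell=W^4$. For large $W$, a union bound
shows that with probability at least $1/2$, Cases 2 and 3 each occur fewer than
$n/W^2$ times for all these pairs. Weights are below $2r$, so (1) follows.
\end{proof}

\subsection{Recovering the Wiring}

Let $K$ denote Kolmogorov complexity. At most a quarter of the source words
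satisfy $K(\omega\mid f)<n\log|V(G)|-3$. Fix a word $\omega$ outside this set that
has the property in Lemma~\ref{lem:erase}. For lists $X,X'$ of register values of
$\omega$ or $f(\omega)$, put
\[
 \rho(X\mid X')=\frac{K(X\mid X',f,\tau,B,\lambda)}{nW^8},
\]
where the description of $f$ includes $G,H,W$ and $n$. The index set of such a
list takes $O(n)$ bits. The Kolmogorov--Levin theorem (see \cite{HRSV}) states that
$K(X,X'\mid\cdot)=K(X'\mid\cdot)+K(X\mid X',\cdot)$ up to a logarithmic term. For
large $n$, it follows that $\rho$ obeys the chain rule and the monotonicity rules
of conditional entropy up to $O(W^{-8})$. We use these rules $O(1)$ times in each
derivation, and absorb the errors.

Source registers are independent in the following sense. If $X,X'$ are disjoint
lists of source registers and $X$ has $k$ units in total, then
\begin{equation}\label{eq:indep}
 \rho(X\mid X')=k/n+O(W^{-8}).
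\end{equation}
Indeed, $\omega$ is described by $\tau$, the registers outside $X$, a program for
$X$, and $O(n)$ bits for $B$, $\lambda$ and the index sets.

For $J\subseteq P$, let $p_J$ be the list of source pilots at the ports in $J$.
Let $\vis(S)=O(1)$ be the number of small channel registers visible from $S$,
divided by $n$. Apply Lemma~\ref{lem:erase} to the family of all pilot requests,
and let $I(S)\subseteq P$ be the set of served ports. Then
\[
 w(I(S))\ge w(S)-O(W^{-2}),\qquad \rho(p_{I(S)}\mid Y_S)=O(W^{-4}).
\]
The list $Y_S$ has $n(Ww(S)+\vis(S))$ units. The chain rule and \eqref{eq:indep}
give
\begin{equation}\label{eq:tight}
 0\le\rho(Y_S\mid p_{I(S)})\le\vis(S)+W\bigl(w(S)-w(I(S))\bigr)+O(W^{-4})
 \le\vis(S)+O(1/W).
\end{equation}
In particular, $w(I(S))=w(S)+O(1/W)$. Moreover,
\begin{equation}\label{eq:max}
 \rho(p_J\mid Y_S)=O(1)\quad\Longrightarrow\quad w(J\setminus I(S))=O(1/W),
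\end{equation}
because the hypothesis and \eqref{eq:tight} give $\rho(p_J\mid p_{I(S)})=O(1)$,
and \eqref{eq:indep} applies.

Write $J\approx J'$ if $w(J\triangle J')=O(1/W)$.

\begin{lemma}[The code induces permutations]\label{lem:perm}
There are permutations $(\pi_c)_{c\in[r]}$ of $[n]$ such that
$I(S)\approx\pi^{-1}(S)$ for every $S\subseteq P$.
\end{lemma}

\begin{proof}
First we show that $I$ nearly respects the Boolean operations. Since $Y_{S\cup S'}$
contains $Y_S$ and $Y_{S'}$, \eqref{eq:max} shows that $I(S\cup S')$ contains all
but $O(1/W)$ of the weight of $I(S)\cup I(S')$. Conversely, $Y_{S\cup S'}$
consists of $Y_S$, $Y_{S'}$ and $O(n)$ further small registers. By
\eqref{eq:tight}, $\rho(p_{I(S\cup S')}\mid p_{I(S)\cup I(S')})=O(1)$. With
\eqref{eq:indep}, this gives $I(S\cup S')\approx I(S)\cup I(S')$. Taking
$S'=P\setminus S$ and comparing weights gives
$I(P\setminus S)\approx P\setminus I(S)$. Therefore, for all $S,S'$,
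\begin{equation}\label{eq:bool}
 I(S\triangle S')\approx I(S)\triangle I(S'),\qquad
 I(S\cap S')\approx I(S)\cap I(S').
\end{equation}

For $i\in P$, put $g_i(S)=(-1)^{1[i\in I(S)]}$. Let $e_i$ be the probability that
$g_i(S\triangle S')\ne g_i(S)g_i(S')$ for independent uniform $S,S'$. By
\eqref{eq:bool}, $\sum_ie_i=O(n/W)$. As in the linearity test,
\[
 1-2e_i=\sum_{D\subseteq P}\widehat{g_i}(D)^3\le\max_D\widehat{g_i}(D).
\]
So $g_i$ differs from some character $(-1)^{|S\cap D_i|}$ with probability at most
$e_i$. Put $\Lambda(S)=\{i:|S\cap D_i|\text{ is odd}\}$. For uniform $R$, the
expectation of $w(I(R)\triangle\Lambda(R))$ is $O(1/W)$. For any fixed $S$, the
set $R\triangle S$ is also uniform, so for some $R$ we have
\[
 I(S)\approx I(R)\triangle I(R\triangle S)
 \approx\Lambda(R)\triangle\Lambda(R\triangle S)=\Lambda(S).
\]

Consequently $\Lambda(S\cap S')\approx\Lambda(S)\cap\Lambda(S')$ for all $S,S'$.
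The indicator that $i$ lies in exactly one of these two sets is the bilinear form
$\sum_{j\ne j'\in D_i}1[j\in S]\,1[j'\in S']$ over $\F_2$. If $|D_i|\ge2$, this
form is nonzero, and so equals $1$ with probability at least $1/4$. Thus only
$O(n/W)$ ports have $|D_i|\ge2$. Since $\Lambda(P)\approx P$, only $O(n/W)$ ports
have $D_i=\emptyset$.

Choose $\pi_0:P\to P$ with $D_i=\{\pi_0(i)\}$ whenever $|D_i|=1$. Then
$I(S)\approx\pi_0^{-1}(S)$, and hence $w(\pi_0^{-1}(S))=w(S)+O(1/W)$, for all $S$.
Apply this to the set of ports that are lighter than their preimage, and to the
set of ports that are heavier than it. Weights are integers, so all but $O(n/W)$
ports have the same weight as their preimage. By the choice of the $w_c$, such a
preimage is a single port of the same type. Changing $\pi_0$ at $O(n/W)$ ports
therefore makes it a type-preserving bijection $\pi$.
\end{proof}

The $\pi_a$ for wires $a$, together with the labels $\lambda$, form a wiring. We
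now condition on all pilots: put $\rho'(X\mid X')=\rho(X\mid X',p_P)$. The small
source registers satisfy \eqref{eq:indep} for $\rho'$ as well. Write $x(T)$ for
the list of values of $x$ at the positions in $T$.

\begin{lemma}[Capacity and decodability]\label{lem:local}
For every $S\subseteq P$, every non-pilot source gate $(C,x)$ and every
$T\subseteq[n]$,
\begin{align}
 \rho'(Y_S)&\le\vis(S)+O(1/W),\label{eq:capacity}\\
 \rho'\bigl(x(T)\mid Y_{\pi(C\times T)}\bigr)&=O(1/W).\label{eq:decode}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:tight}. For the second, put
$S=\pi(C\times T)$. Apply Lemma~\ref{lem:erase} to the disjoint family that
consists of the requests $(C,x)$ at the positions of $T$, and the pilot requests
at all ports outside $C\times T$. Let $J$ be the set of ports whose pilot request
is served. By \eqref{eq:max} and Lemma~\ref{lem:perm}, all but $O(1/W)$ of the
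weight of $J$ lies in $C\times T$. But $J$ is disjoint from $C\times T$, so
$w(J)=O(1/W)$.

The pilot requests in the family have weight exactly $w(P\setminus S)$. The
unserved ones thus use up the allowance of Lemma~\ref{lem:erase}(1), except for
$O(1/W)$. So only $O(n/W)$ of the other requests are unserved. Each holds one
unit, and Lemma~\ref{lem:erase}(2) supplies the remaining values.
\end{proof}

\subsection{Counting Violations}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Every gate of a small channel register contains a fresh type. Hence a set of
ports can make such a register visible only through the gates whose fresh types
occur in the set.

\emph{Clauses.} Let $T$ be the set of positions that violate $(a,b;L_1,L_2)$, and
let $S=\pi((V_1\cup V_2)\times T)$. The ports of type $a$ in $S$ lie at sites with
labels in $L_1$, and those of type $b$ lie at sites with labels in $L_2$. So
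$\vis(S)=0$. Now \eqref{eq:indep}, \eqref{eq:capacity} and \eqref{eq:decode} give
$|T|/n=O(1/W)$.

\emph{Squares.} Consider $(a,a';b,b';L_0)$. The permutation
$\pi_b\pi_{b'}^{-1}\pi_{a'}\pi_a^{-1}$ fixes no violating site. By $3$-coloring
its nontrivial cycles, we find a set $A$ of violating sites, containing at least a
third of them, that is disjoint from its own image. Put
\[
 T=\pi_a^{-1}A,\qquad U=\pi_b^{-1}A,\qquad U'=\pi_{b'}^{-1}\pi_{a'}T,\qquad
 \mu=|A|/n.
\]
These three sets have size $\mu n$, and $U\cap U'=\emptyset$. Define
\begin{align*}
 S_1&=\pi(V_1\times T)\cup\pi(V_3\times U),\\
 S_2&=\pi(V_2\times T)\cup\pi(V_4\times U'),\\
 S_3&=(V_5\cup V_6)\times[n].
\end{align*}
The ports of types $a,b$ in $S_1$ lie at the sites of $A$, where the gate of $y'$
is inactive. So only copies of $y$ at $A$ can be visible, and $\vis(S_1)\le\mu$.
The ports of types $a',b'$ in $S_2$ lie at the sites $\pi_{a'}T=\pi_{b'}U'$, so
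$\vis(S_2)\le\mu$. Also $\vis(S_3)=1$.

By \eqref{eq:decode} for the gates $(V_4,z)$ and $(V_6,x)$, the list $Y_{S_2}$
determines $z(U')$, and $Y_{S_3}$ determines $x([n])$, up to $O(1/W)$. These
values exhaust the capacities in \eqref{eq:capacity}, so the chain rule gives
\begin{equation}\label{eq:side}
 \rho'(Y_{S_2}\mid z(U'))=O(1/W),\qquad \rho'(Y_{S_3}\mid x([n]))=O(1/W).
\end{equation}

Let $X_0$ consist of $z(U')$ and $x([n]\setminus T)$. Starting from $X_0$ and
$Y_{S_1}$, we recover the following, each at a cost of $O(1/W)$.
\begin{enumerate}
\item The list $Y_{S_2}$, by \eqref{eq:side}.
\item The values $x(T)$, by \eqref{eq:decode}. Here we use that every register
visible from $\pi((V_1\cup V_2)\times T)$ is visible from
$\pi(V_1\times T)\subseteq S_1$ or from $\pi(V_2\times T)\subseteq S_2$.
\item The list $Y_{S_3}$, by \eqref{eq:side}, since all of $x([n])$ is now known.
\item The values $z(U)$, by \eqref{eq:decode}. Here we use that every register
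visible from $\pi((V_3\cup V_5)\times U)$ is visible from $S_1$ or from $S_3$.
\end{enumerate}
The lists $x(T)$ and $z(U)$ are disjoint from $X_0$. Therefore
\[
 2\mu-O(W^{-8})\le\rho'(x(T),z(U)\mid X_0)\le\rho'(Y_{S_1})+O(1/W)\le\mu+O(1/W).
\]
So $\mu=O(1/W)$, and the square is violated at most $3\mu n=O(n/W)$ times.
\end{proof}

\section{Uncomputability and Tightness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the wiring test and $\eta$ from Proposition~\ref{prop:wiring}. Choose $W$
so that Theorem~\ref{thm:upper} applies and its bound is smaller than $\eta n$.
This can be done effectively: the constants that depend on the universal machine
occur only in terms that are $o(n)$, so they affect only how large $n$ must be.
Output the resulting pair $(G,H)$. Proposition~\ref{prop:cap} gives the
capacities, and together with Theorem~\ref{thm:lower} it gives the halting case.

Suppose that $M$ does not halt, and put $m=\log|V(G)|$, which is an integer. If
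$\Ir(H/G)>1-1/m$, then there are $(k,n)$ codes with $n$ arbitrarily large and
$(1-1/m)n<k\le n$. Encode the first $k$ symbols of a word of $G^n$ by such a code,
and write the other $n-k$ symbols in a side string of $n$ bits. This is an
assisted code, so Theorem~\ref{thm:upper} contradicts
Proposition~\ref{prop:wiring}.
\end{proof}

Below, $(G,H)$ and $m$ are as in this proof. We use the identities
$\Ir(H^j/G)=j\Ir(H/G)$ and $\Ir(H/G^j)=\Ir(H/G)/j$, which hold for all pairs and
follow from the definition.

\begin{corollary}[Uncomputability]
\leavevmode
\begin{enumerate}
\item For no constant $c$ is there an algorithm that approximates the information
ratio within additive error $c$.
\item The information order is undecidable, and so is the existence of an $(n,n)$
code for some $n$.
\item The information metric $d(G,H)=-\log\min\{\Ir(G/H),\Ir(H/G)\}$ of \cite{WS}
is not computable.
\end{enumerate}
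\end{corollary}

\begin{proof}
For (1), take an integer $j>2cm$. The ratio $\Ir(H^j/G)$ equals $j$ if $M$ halts,
and is at most $j-j/m<j-2c$ otherwise. Both properties in (2) hold for $(G,H)$ if
and only if $M$ halts. For (3), take $j=\lceil\log|V(H)|\rceil$. Since
$\alpha(G)\ge2$, we have $\Ir(G^j/H)\ge1$. Hence $d(G^j,H)=\log j-\log\Ir(H/G)$,
and computing $d$ would decide whether $M$ halts.
\end{proof}

Call a function $U$ of graph pairs an \emph{effective upper bound} if $U\ge\Ir$,
and an algorithm enumerates, for each pair, rationals whose infimum is the value
of $U$. The infimum of any uniformly computable sequence of upper bounds is of
this kind.

\begin{corollary}[No effective bound is tight]
\leavevmode
\begin{enumerate}
\item For every effective upper bound $U$, the difference $U-\Ir$ is unbounded.
\item It is undecidable whether \eqref{eq:WS} holds with equality.
\item No uniformly computable sequence of spectral points is dense in the set of
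all spectral points, in the topology of pointwise convergence.
\end{enumerate}
\end{corollary}

\begin{proof}
In each part, the contrary would make non-halting recursively enumerable.

(1) Suppose that $U-\Ir\le c$ for a positive integer $c$, and let $j=(c+1)m$. Then
$U(G,H^j)<j$ if and only if $M$ does not halt.

(2) Let $U$ be the smaller of the last two ratios in \eqref{eq:WS}, which is
computable. The bound for our pair is $\min\{1,U\}$. So $M$ does not halt if and
only if $U<1$ or the bound is not tight.

(3) By Zuiddam's theorem, $M$ does not halt if and only if $\varphi(G)>\varphi(H)$
for some spectral point $\varphi$. This is an open condition on $\varphi$, so a
dense sequence would contain a witness.
\end{proof}

\section{Open Problems}

Our converse relies on the tags of the source. It gives nothing for the source
$\overline{K_2}$, where the information ratio is $\log\Theta(H)$. The following
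question therefore remains open.

\begin{problem}
Is the Shannon capacity computable? More generally, is there a fixed source, or a
fixed channel, for which the information ratio is uncomputable?
\end{problem}

Taking powers makes the additive gap in Theorem~\ref{thm:main} as large as
desired. The multiplicative gap, however, depends on the machine and tends to $1$.

\begin{problem}
Is there an algorithm that approximates $\Ir(H/G)$ within a constant factor?
\end{problem}

For every non-halting machine, duality provides a spectral point with
$\varphi(G)>\varphi(H)$, but our proof does not construct it.

\begin{problem}
Describe these spectral points directly in terms of finite permutation actions.
\end{problem}

\begin{thebibliography}{99}
\bibitem{ACLY} R. Ahlswede, N. Cai, S.-Y. R. Li and R. W. Yeung, Network
information flow, \emph{IEEE Trans. Inf. Theory} 46 (2000).
\bibitem{AL} N. Alon and E. Lubetzky, The Shannon capacity of a graph and the
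independence numbers of its powers, \emph{IEEE Trans. Inf. Theory} 52 (2006).
\bibitem{BCHKS} M. Bellare, D. Coppersmith, J. H{\aa}stad, M. Kiwi and M. Sudan,
Linearity testing in characteristic two, \emph{IEEE Trans. Inf. Theory} 42 (1996).
\bibitem{BLR} M. Blum, M. Luby and R. Rubinfeld, Self-testing/correcting with
applications to numerical problems, \emph{J. Comput. Syst. Sci.} 47 (1993).
\bibitem{BD} H. Boche and C. Deppe, Computability of the zero-error capacity of
noisy channels, arXiv:2010.06873.
\bibitem{BCLV} L. Bowen, M. Chapman, A. Lubotzky and T. Vidick, The Aldous--Lyons
Conjecture I: Subgroup tests, arXiv:2408.00110.
\bibitem{BCV} L. Bowen, M. Chapman and T. Vidick, The Aldous--Lyons Conjecture II:
Undecidability, arXiv:2501.00173.
\bibitem{BC} B. Bukh and C. Cox, On a fractional version of Haemers' bound,
\emph{IEEE Trans. Inf. Theory} 65 (2019).
\bibitem{Fritz} T. Fritz, Resource convertibility and ordered commutative monoids,
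\emph{Math. Structures Comput. Sci.} 27 (2017).
\bibitem{Haemers} W. Haemers, On some problems of Lov\'asz concerning the Shannon
capacity of a graph, \emph{IEEE Trans. Inf. Theory} 25 (1979).
\bibitem{HRSV} D. Hammer, A. Romashchenko, A. Shen and N. Vereshchagin,
Inequalities for Shannon entropy and Kolmogorov complexity, \emph{J. Comput. Syst.
Sci.} 60 (2000).
\bibitem{KMP} Y. Kochman, A. Mazumdar and Y. Polyanskiy, The adversarial joint
source-channel problem, \emph{Proc. IEEE ISIT}, 2012.
\bibitem{KY} L. K\"uhne and G. Yashfe, On entropic and almost multilinear
representability of matroids, arXiv:2206.03465.
\bibitem{Li} C. T. Li, Undecidability of network coding, conditional information
inequalities, and conditional independence implication, \emph{IEEE Trans. Inf.
Theory} 69 (2023).
\bibitem{LWZ} A. Luchnikov, J. Wittebol and J. Zuiddam, Universality of asymptotic
graph homomorphism, arXiv:2512.05357.
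\bibitem{MD} N. Mghirbi and S. Douglas, The Lov\'asz number is not alone: a
continuum of R\'enyi points in the entanglement-assisted spectrum of graphs,
arXiv:2610.20775.
\bibitem{PRS} M. Parnas, D. Ron and A. Samorodnitsky, Testing basic Boolean
formulae, \emph{SIAM J. Discrete Math.} 16 (2002).
\bibitem{Shannon} C. E. Shannon, The zero error capacity of a noisy channel,
\emph{IRE Trans. Inf. Theory} 2 (1956).
\bibitem{Simonyi} G. Simonyi, Shannon capacity and the categorical product,
arXiv:1911.00944.
\bibitem{Vrana} P. Vrana, Probabilistic refinement of the asymptotic spectrum of
graphs, \emph{Combinatorica} 41 (2021).
\bibitem{WS} L. Wang and O. Shayevitz, Graph information ratio, \emph{SIAM J.
Discrete Math.} 31 (2017); arXiv:1612.09343.
\bibitem{Zeiss} J. A. Zeiss, Hedetniemi's conjecture for Shannon OR-capacity:
counterexamples and asymptotic separation, arXiv:2610.41977.
\bibitem{Zuiddam} J. Zuiddam, The asymptotic spectrum of graphs and the Shannon
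capacity, \emph{Combinatorica} 39 (2019).
\end{thebibliography}
\end{document}
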